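# Repelling spikes in a coupled Schrödinger system: a counterexample to a theorem of Pomponio and a short proof of a corrected statement

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of [P] asserts that a repulsive two-component Schrödinger system has a pair of spikes concentrating at every isolated strict local extremum of a function $\Gamma=\Gamma_1+\Gamma_2$. We show that this is false, both for minima and for maxima, and for every repulsive coupling constant. The theorem therefore cannot be proved at full strength. We give a short proof of its conclusion under the additional generic hypothesis $\nabla\Gamma_1\ne0$ at the extremum. When $\nabla\Gamma_1=0$ and the Hessians are nondegenerate, we find the necessary and sufficient condition for separated spikes in $\mathbb R^3$.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a smooth domain, possibly $\mathbb R^3$, and let $b>0$. We study

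$$-\varepsilon^2\Delta u_i+a_iu_i=m_iu_i^3-b\,u_j^2u_i,\qquad 0<u_i\in H^1_0(\Omega),\qquad \{i,j\}=\{1,2\}.\tag{1}$$

Throughout, the potentials $a_i,m_i\in C^1(\Omega)$ are bounded, have bounded gradients, and have positive infima. These are hypotheses (J) and (K) of [P], in whose notation $(a_1,m_1,a_2,m_2,b)=(J_1,J_2,K_1,K_2,-\beta)$.

Let $W$ be the positive radial decaying solution of $-\Delta W+W=W^3$ in $\mathbb R^3$. Put

$$U_i^q(y)=\sqrt{\frac{a_i(q)}{m_i(q)}}\;W\big(\sqrt{a_i(q)}\,y\big),\qquad \Gamma_i=\frac{\sqrt{a_i}}{m_i},\qquad \Gamma=\Gamma_1+\Gamma_2 .$$

We place the point of interest at $0\in\Omega$.

### The statement in question

Theorem 1.1 of [P] asserts the following. If $0$ is an isolated strict local minimum or maximum of $\Gamma$, then for all small $\varepsilon$ problem (1) has a solution whose components concentrate at points $x_1,x_2\to0$.

The word "concentrate" is not formally defined in [P]. What its proof and its Remark 1.2 assert is

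$$x_i\to0,\qquad u_i(x_i+\varepsilon\,\cdot)\to U_i^0\ \text{ in }H^1(\mathbb R^3),\qquad \frac{|x_1-x_2|}{\varepsilon}\to\infty .\tag{2}$$

Our counterexamples exclude a much weaker property.

**Definition.** A sequence of solutions with $\varepsilon\to0$ *concentrates at* $x_1,x_2$ (points depending on $\varepsilon$) if it is bounded in $L^\infty$ and

$$\lim_{R\to\infty}\ \limsup_{\varepsilon\to0}\ \sup_{|q-x_i|\ge R\varepsilon}u_i(q)=0,\qquad i=1,2.$$

No profile, energy level or separation is prescribed. The $H^1$ convergence in (2) implies this property. Indeed, the rescaled components satisfy $-\Delta u\le Cu^2\cdot u$ with $u^2$ bounded in $L^3$, so the local estimate for subsolutions gives $\sup_{B(y,1)}u\le C\|u\|_{L^2(B(y,2))}$. Clusters in which a single component spreads over distances much larger than $\varepsilon$ are considered neither in [P] nor here.

### Results

When the Hessians $A_i=D^2\Gamma_i(0)$ exist and are invertible, put $S=A_1^{-1}+A_2^{-1}$.

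**Theorem 1 (nonexistence).** *Let $\Omega=\mathbb R^3$ and let the potentials be $C^2$ near $0$. Suppose that $\nabla\Gamma_1(0)=\nabla\Gamma_2(0)=0$, that $A_1,A_2$ are invertible, and that $S$ is negative definite.*

1. *No sequence of solutions concentrates at points $x_1,x_2\to0$ with $|x_1-x_2|/\varepsilon\to\infty$.*
2. *If also $\nabla\log m_1(0)=\nabla\log m_2(0)\neq0$, then no sequence of solutions concentrates at points $x_1,x_2\to0$.*

**Corollary 2.** *Theorem 1.1 of [P] is false for every $\beta<0$, both for maxima and for minima.*

*Proof.* On $\mathbb R^3$ let $g(q)=|q|^2/(1+|q|^2)$, and take

$$m_1=m_2=\exp\big(\sin(q\cdot e_1)\big),\qquad a_i=m_i^2\exp(2s_ig).$$

These potentials satisfy the standing hypotheses. We have $\Gamma_i=\exp(s_ig)$, $A_i=2s_i\,\mathrm{Id}$ and $\nabla\log m_i(0)=e_1$.

- For $(s_1,s_2)=(-1,-1)$, the origin is a nondegenerate global maximum of $\Gamma$, and $S=-\mathrm{Id}$.
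- For $(s_1,s_2)=(2,-1)$, it is a nondegenerate global minimum, and $S=-\frac14\mathrm{Id}$.

In both cases the origin is the only critical point of $\Gamma$, and Theorem 1(2) applies. ∎

**Theorem 3 (corrected statement).** *Let $0$ be a strict local minimum or maximum of $\Gamma$. Assume one of the following.*

- **(a)** *$\nabla\Gamma_1(0)\ne0$.*
- **(b)** *$\nabla\Gamma_1(0)=0$, the functions $\Gamma_i$ are $C^2$ near $0$, the matrices $A_1,A_2,A_1+A_2$ are invertible, and $S$ has a positive eigenvalue.*
- **(c)** *$0$ is a strict local minimum of both $\Gamma_1$ and $\Gamma_2$.*

*Then for all small $\varepsilon$ problem (1) has a solution, and these solutions satisfy (2).*

Cases (a) and (c) require only $C^1$ potentials and no nondegeneracy.

The two theorems are complementary. Suppose that $\Omega=\mathbb R^3$, that the potentials are $C^2$, and that $A_1,A_2,A_1+A_2$ are invertible at the extremum. Then $S=A_1^{-1}(A_1+A_2)A_2^{-1}$ is invertible, so solutions satisfying (2) exist **if and only if** (a) or (b) holds. We do not classify the remaining degenerate cases.

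### The gap in [P]

The reduction in [P] fixes $x_2-x_1=\sqrt\varepsilon\,e_1$. Its Lemma 3.1 claims that the linearized operator is uniformly invertible on the complement of a three-dimensional space. But the two spikes can be translated independently, so the approximate kernel has dimension six. The proof of that lemma treats orthogonality of a pair of functions as orthogonality of each component. The three lost equations express the balance between the repulsion of the spikes and the forces exerted by the potentials.

### Previous work and what is new

Lin and Wei studied least-energy spikes for constant coefficients [LW1] and for trapping potentials [LW2]. In the repulsive case of [LW2] the spikes go to minima of the individual potentials. Case (c) is a local version of that situation, and we claim no novelty for it. For attractive coupling see [MPS, IT]. I know of no correction or second proof of the theorem of [P]. To my knowledge, Theorem 1, Corollary 2 and cases (a), (b) of Theorem 3 are new.

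Several ideas are borrowed:

- The reduction is that of Floer–Weinstein and Oh [FW, O].
- Locating spikes by a translation identity is classical; see [WZ].
- Theorem 1 is analogous to the nonexistence of scalar clusters at a nondegenerate minimum, due to Kang and Wei [KW].
- Minimax constructions of clusters appear in [DR], and linking around a collision set appears in [BR].

The proofs are short because they never expand the interaction of the spikes. Both theorems use only its sign (Lemma 4).

### Standard facts

Besides basic elliptic theory [GT], we use the following facts about $W$ [GNN, K, AM].

- Every positive solution of $-\Delta w+w=w^3$ in $\mathbb R^3$ that tends to zero at infinity is a translate of $W$.
- $W$ is radially strictly decreasing, and decays exponentially with its derivatives.
- The kernel of $-\Delta+1-3W^2$ in $H^1$ is spanned by the $\partial_kW$.
- The extremals of the embedding $H^1(\mathbb R^3)\subset L^4$ are the multiples of translates of $W$.

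Put $c_0=\int W^2=\frac14\int W^4$. By scaling,

$$a_i(q)\int (U_i^q)^2=\frac{m_i(q)}4\int (U_i^q)^4=c_0\Gamma_i(q),\tag{3}$$

$$\Big(\int|\nabla\varphi|^2+a_i(q)\varphi^2\Big)^2\ge4c_0\Gamma_i(q)\,m_i(q)\int\varphi^4 .\tag{4}$$

Equality holds in (4) only for multiples of translates of $U_i^q$.

Sequence indices are suppressed, and estimates are understood to hold far enough along the sequence. The letters $c,C$ denote positive constants independent of the index.

## 2. Distant spikes repel

Consider a sequence of positive $H^1(\mathbb R^3)$ solutions of the rescaled system

$$-\Delta u_i+\alpha_iu_i=\mu_iu_i^3-bu_j^2u_i .\tag{5}$$

The coefficients $\alpha_i,\mu_i\in C^1$ may vary along the sequence. They take values in a fixed compact subset of $(0,\infty)$ and satisfy $|\nabla\alpha_i|+|\nabla\mu_i|\le C\varepsilon$, where $0\le\varepsilon\to0$.

We assume concentration at points $P_1,P_2$ in the rescaled sense: the $u_i$ are uniformly bounded, and $\lim_{R\to\infty}\limsup\,\sup_{|y-P_i|\ge R}u_i=0$. Fix $\theta>0$ with $2\theta^2\le\alpha_i$. Then

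$$c\,e^{-C|y-P_i|}\le u_i(y)\le Ce^{-\theta|y-P_i|},\qquad|\nabla u_i|\le Cu_i.\tag{6}$$

To see this, note that $-\Delta u_i+\theta^2u_i\le0$ outside a ball of fixed radius about $P_i$. Comparison gives the upper bound. Since $|\Delta u_i|\le Cu_i$, the Harnack inequality and the interior gradient estimate give $|\nabla u_i|\le Cu_i$. At a maximum point of $u_i$ we have $\mu_iu_i^2\ge\alpha_i$. That point therefore lies at bounded distance from $P_i$, and the gradient bound gives the lower bound.

Put

$$d=|P_2-P_1|,\qquad I=\int u_1^2u_2^2,\qquad F=\int u_1^2\,\nabla(u_2^2)=-\int u_2^2\,\nabla(u_1^2),$$

and let $\nu=(P_2-P_1)/d$ when $d>0$. Multiplying (5) by $\nabla u_i$ and integrating gives

$$\int\Big(\tfrac12u_i^2\nabla\alpha_i-\tfrac14u_i^4\nabla\mu_i\Big)=(-1)^i\,\frac b2\,F.\tag{7}$$

**Lemma 4.** *If $d\to\infty$ and $\varepsilon\le e^{-\theta d/2}$, then $F\cdot\nu\ge cI$.*

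*Proof.* Take $P_1=0$ and $P_2=d\nu$. Put $\kappa_i=\alpha_i(P_i)^{1/2}$ and $\kappa=\min(\kappa_1,\kappa_2)$. On $B(P_i,d^2)$ we have

$$|\alpha_i-\kappa_i^2|\le C\varepsilon d^2\le Ce^{-\theta d/3}.$$

*Step 1: rough exponential bounds.* Let $g_i(y)=e^{-(\kappa_i-\theta/12)|y-P_i|}$. For a large fixed $R$, we have $-\Delta u_i+(\kappa_i-\theta/12)^2u_i\le0$ on $R<|y-P_i|<d^2$. Comparison and (6) give

$$u_i\le Cg_i+Ce^{-\theta d^2}\quad\text{on }\mathbb R^3.\tag{8}$$

Next fix $\tau\in(0,\frac14)$. On $B(P_2,(1-\tau)d)$ the function $u_1$ tends to zero uniformly, so $-\Delta u_2+(\kappa_2+\tau)^2u_2\ge0$ there. Let $Y_\tau(t)=e^{-(\kappa_2+\tau)t}/t$. Comparison gives

$$u_2(y)\ge c\big[Y_\tau(|y-P_2|)-Y_\tau((1-\tau)d)\big]\qquad\text{for }1\le|y-P_2|\le(1-\tau)d.$$

Evaluate this at $y=2\tau d\,\nu$ and use $|\nabla u_2|\le Cu_2$. We obtain $u_2\ge e^{-(\kappa_2+C\tau)d}$ on $B(0,1)$, with $C$ independent of $\tau$. On that ball $u_1\ge c$. The indices can be exchanged and $\tau$ is arbitrary, so

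$$I\ge e^{-(2\kappa+o(1))d}.\tag{9}$$

By (6) and (9), we can fix $L$ so large that the ball $B=B(0,Ld)$ satisfies $\int_{\mathbb R^3\setminus B}u_1^2=o(I)$.

*Step 2: localization.* Choose smooth $\chi_1,\chi_2\ge0$ with $\chi_1+\chi_2=1$ and $|\nabla\chi_i|\le C/d$, such that $\chi_1=1$ for $y\cdot\nu\le d/3$ and $\chi_1=0$ for $y\cdot\nu\ge2d/3$. Integration by parts gives

$$F\cdot\nu=2\int\chi_1u_1^2u_2\,\partial_\nu u_2+2\int\chi_2u_2^2u_1\,\partial_{-\nu}u_1+O(I/d).$$

By symmetry it suffices to prove

$$\int\chi_1u_1^2u_2\,\partial_\nu u_2\ge c\int\chi_1u_1^2u_2^2-o(I).\tag{10}$$

*Step 3: decomposition of $u_2$.* Let $Y(y)=e^{-\kappa_2|y|}/(4\pi|y|)$, the fundamental solution of $-\Delta+\kappa_2^2$. By (5), $u_2=h+k-w$, where

$$h=Y*\big(\mu_2u_2^3\,\mathbf 1_{B(P_2,d/6)}\big),\qquad w=Y*(bu_1^2u_2)\ge0,\qquad k=Y*s,$$

$$s=\mu_2u_2^3\,\mathbf 1_{\mathbb R^3\setminus B(P_2,d/6)}+(\kappa_2^2-\alpha_2)u_2 .$$

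We estimate the three contributions to (10).

*The term $w$.* We have $w\in H^2$ and $\|w\|_{H^1}^2\le C\int u_1^4u_2^2\le CI$. Hence

$$\begin{aligned}b\int\chi_1u_1^2u_2\,\partial_\nu w&=\int\chi_1(-\Delta w+\kappa_2^2w)\,\partial_\nu w\\&=\int(\nabla\chi_1\cdot\nabla w)\,\partial_\nu w-\frac12\int\partial_\nu\chi_1\,\big(|\nabla w|^2+\kappa_2^2w^2\big)=O(I/d).\end{aligned}$$

*The term $k$.* By (6) and (8),

$$|s|\le Ce^{-\theta d/3}g_2+Ce^{-\theta d^2}.$$

The function $(Y+|\nabla Y|)e^{(\kappa_2-\theta/12)|y|}$ has bounded integral, so the same bound holds for $|k|+|\nabla k|$. On $B$ the terms $e^{-\theta d^2}$, here and in (8), are absorbed by the other terms. Also $g_1g_2\le e^{-(\kappa-\theta/12)d}$. Therefore, by (9),

$$\int u_1^2u_2\,(|k|+|\nabla k|)\le Cd^3e^{-(2\kappa+\theta/6)d}+C\int_{\mathbb R^3\setminus B}u_1^2=o(I).$$

*The term $h$.* If $y\in\operatorname{supp}\chi_1$ and $y'\in B(P_2,d/6)$, then $(y'-y)\cdot\nu\ge d/6$. Thus

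$$\partial_\nu Y(y-y')\ge\frac{\kappa_2\,d}{6|y-y'|}\,Y(y-y').$$

It follows that $\partial_\nu h\ge0$ on $\operatorname{supp}\chi_1$, and that

$$\partial_\nu h\ge ch\ge c(u_2-|k|)\quad\text{on }B\cap\operatorname{supp}\chi_1.$$

The contribution of $h$ is therefore at least $c\int\chi_1u_1^2u_2^2-o(I)$. This proves (10). ∎

## 3. Proof of Theorem 1

Suppose that a sequence of solutions concentrates at $x_1,x_2\to0$. After rescaling we are in the setting of Section 2, with $\alpha_i(y)=a_i(\varepsilon y)$, $\mu_i(y)=m_i(\varepsilon y)$ and $P_i=x_i/\varepsilon$. Define

$$N_i=a_i(x_i)\int u_i^2,\qquad D_i=N_i-\frac{m_i(x_i)}4\int u_i^4,\qquad T=\frac{bF}{2c_0\varepsilon}.$$

By (6), $N_i$ and $D_i$ are bounded.

We have $\nabla\alpha_i(y)=\varepsilon\nabla a_i(x_i)+O(\varepsilon^2|y-P_i|)$, and likewise for $\mu_i$. So (7) becomes

$$N_i\nabla\log\Gamma_i(x_i)+D_i\nabla\log m_i(x_i)=(-1)^ic_0T+O(\varepsilon).\tag{11}$$

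Now let $P$ be at bounded distance from $P_i$. Multiply (5) by $(y-P)\cdot\nabla u_i+\frac12u_i$ and integrate. In dimension three the Laplacian contributes zero, and we obtain

$$D_i=-b\int u_i^2\Big(u_j^2+\tfrac12(y-P)\cdot\nabla(u_j^2)\Big)+O(\varepsilon).\tag{12}$$

**Part 1.** Suppose $d\to\infty$. If $\varepsilon\le e^{-\theta d/2}$, Lemma 4 applies. Otherwise (6) gives $|F|+I\le Ce^{-\theta d}\le C\varepsilon^2$. In either case $F\cdot\nu\ge cI-C\varepsilon^2$. Hence

$$T\cdot\nu\ge-C\varepsilon,\qquad I\le C\varepsilon|T|+C\varepsilon^2.\tag{13}$$

Take $P=P_i$ in (12) and split the integral at $|y-P_i|=\varepsilon^{-1/2}$. By (6) and (13),

$$|D_i|\le C\varepsilon^{-1/2}I+C\varepsilon\le C\varepsilon^{1/2}|T|+C\varepsilon .$$

By (6) and elliptic estimates, a subsequence of $u_i(P_i+\cdot)$ converges to a positive decaying solution of $-\Delta u+a_i(0)u=m_i(0)u^3$. The limit is a translate of $U_i^0$, so $N_i\to c_0\Gamma_i(0)$ by (3).

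Put $\rho=|x_1|+|x_2|$. Since $\rho\ge\varepsilon d$, we have $\varepsilon=o(\rho)$. Equation (11) now reads

$$A_ix_i=(-1)^iT+o(\rho+|T|).$$

Thus $|T|$ is comparable to $\rho$, and $x_2-x_1=ST+o(\rho)$. Since $S$ is negative definite,

$$T\cdot(x_2-x_1)\le-c\rho^2 .$$

But (13) gives $T\cdot(x_2-x_1)\ge-C\varepsilon\rho=-o(\rho^2)$. This is a contradiction.

**Part 2.** By Part 1 we may assume that $d$ is bounded. Then $I\ge c$ by (6). Use the same point $P=P_1$ in both identities (12) and add them:

$$D_1+D_2=-2bI-\frac b2\int(y-P)\cdot\nabla(u_1^2u_2^2)+O(\varepsilon)=-\frac b2I+O(\varepsilon).$$

On the other hand, $\nabla\Gamma_i(0)=0$ and $\nabla\log m_1(0)=\nabla\log m_2(0)$. Adding the two equations (11) therefore gives

$$(D_1+D_2)\,\nabla\log m_1(0)\to0.$$

Since $\nabla\log m_1(0)\ne0$, this forces $I\to0$, a contradiction. ∎

## 4. Proof of Theorem 3

### 4.1. Reduction to the two centres

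On $H^1_0(\Omega/\varepsilon)^2$ consider

$$E(u)=\sum_i\int\Big(\tfrac12|\nabla u_i|^2+\tfrac12a_i(\varepsilon y)u_i^2-\tfrac14m_i(\varepsilon y)(u_i^+)^4\Big)+\frac b2\int u_1^2u_2^2 .$$

A critical point with both components nonzero is positive: test with the negative parts, then apply the strong maximum principle. After rescaling, it solves (1).

Fix $r_0$ with $\overline B(0,3r_0)\subset\Omega$, and a cutoff $\psi\in C_c^\infty(B(0,3r_0))$ equal to $1$ on $B(0,2r_0)$. Fix also a nonzero radial nonincreasing function $\zeta\in C_c^\infty(\mathbb R^3)$, and $\theta>0$ with $2\theta^2\le a_i$. For $x=(x_1,x_2)\in\mathbb R^6$ with $|x|<r_0$, put

$$P_i=x_i/\varepsilon,\qquad d=|P_1-P_2|,\qquad z_i=\psi(\varepsilon y)\,U_i^{x_i}(y-P_i),\qquad\zeta_i=\zeta(y-P_i).$$

We seek critical points $(u,\lambda)$, with $\lambda=(\lambda_1,\lambda_2)\in\mathbb R^6$, of

$$\mathcal L(u,\lambda)=E(u)-\sum_i\lambda_i\cdot\int u_i\nabla\zeta_i .$$

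The equations are

$$E'(u)=(\lambda_1\cdot\nabla\zeta_1,\ \lambda_2\cdot\nabla\zeta_2),\qquad\int u_i\nabla\zeta_i=0.\tag{14}$$

**Lemma 5.** *There is $R_0$ such that, for small $\varepsilon$ and $d>R_0$, system (14) has a solution of class $C^1$ in $x$ with*

$$\|u-z\|_{H^1}+|\lambda|\le C(\varepsilon+e^{-\theta d}).\tag{15}$$

*Proof.* By symmetry, $\int z_i\nabla\zeta_i=0$. The Lipschitz bounds on the potentials and the decay of $W$ give $\|\mathcal L'(z,0)\|\le C(\varepsilon+e^{-\theta d})$. Moreover $\mathcal L''$ is Lipschitz on bounded sets, uniformly in $\varepsilon$ and $x$.

It therefore suffices to show that the self-adjoint operator $\mathcal L''(z,0)$ has a uniformly bounded inverse. The contraction principle then gives a solution satisfying (15), unique in a ball of fixed radius about $(z,0)$. The implicit function theorem gives the $C^1$ dependence.

If the bound fails, there is a sequence with $\varepsilon\to0$, $d\to\infty$, $x_i\to q_i$, and vectors $(\varphi,\sigma)$ of norm one, such that $\int\varphi_i\nabla\zeta_i\to0$ and

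$$-\Delta\varphi_i+\big(a_i(\varepsilon y)+bz_j^2-3m_i(\varepsilon y)z_i^2\big)\varphi_i+2bz_1z_2\varphi_j-\sigma_i\cdot\nabla\zeta_i\to0\quad\text{in }H^{-1}.\tag{16}$$

Note that $z_1z_2\to0$ uniformly. Write $U=U_i^{q_i}$. Any weak limit $(\bar\varphi,\bar\sigma)$ of $(\varphi_i(P_i+\cdot),\sigma_i)$ satisfies

$$\big(-\Delta+a_i(q_i)-3m_i(q_i)U^2\big)\bar\varphi=\bar\sigma\cdot\nabla\zeta,\qquad\int\bar\varphi\,\nabla\zeta=0 .$$

The matrix $\int\nabla U\otimes\nabla\zeta$ is a positive multiple of the identity. Testing with $\nabla U$ thus gives $\bar\sigma=0$. Then $\bar\varphi$ is a combination of the $\partial_kU$, and the constraint gives $\bar\varphi=0$.

Consequently $\sigma\to0$ and $\int z_i^2\varphi_i^2\to0$. Testing (16) with $\varphi_i$ yields $\|\varphi_i\|_{H^1}\to0$, a contradiction. ∎

Define

$$\Phi_\varepsilon(x)=E(u)/c_0,\qquad G(x)=\Gamma_1(x_1)+\Gamma_2(x_2).$$

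Since $c_0\Phi_\varepsilon$ is a critical value of $\mathcal L$, only the explicit dependence of $\mathcal L$ on $x$ contributes to its derivative. Hence

$$c_0\varepsilon\,\nabla_{x_i}\Phi_\varepsilon=M_i\lambda_i,\qquad M_i=\int u_iD^2\zeta_i=-\int\nabla u_i\otimes\nabla\zeta_i.\tag{17}$$

By (15), the matrices $M_i$ are invertible for small $\varepsilon$ and large $d$. In that range, critical points of $\Phi_\varepsilon$ have $\lambda=0$ and give solutions of (1).

We also need the limit problem. A *frozen solution* is a solution of (14) on $\mathbb R^3$ with constant coefficients $a_i(q),m_i(q)$, where $|q|\le r_0$, such that

$$\|u_i-U_i^q(\cdot-P_i)\|_{H^1}\le Ce^{-\theta d},$$

with the constant $C$ of (15).

*Every frozen solution with $d$ sufficiently large has $\lambda\neq0$.* Otherwise there is a sequence of positive solutions of (5) with constant coefficients and $d\to\infty$. It concentrates at $P_1,P_2$, by the remark after the definition of concentration. Then (7) gives $F=0$, whereas Lemma 4 with $\varepsilon=0$ gives $F\neq0$.

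Fix $R>R_0$ so that, for $d\ge R$:

- frozen solutions have $\lambda\ne0$;
- $u_i\neq0$ and $M_i$ is invertible, both for frozen solutions and for the solutions of Lemma 5 with $\varepsilon$ small.

**Lemma 6.** *Consider a sequence with $\varepsilon\to0$, $|x|<r_0$, $x\to\bar x$ and $d\ge R$.*

1. *If $d\to\infty$, then $\Phi_\varepsilon(x)\to G(\bar x)$.*
2. *If $\bar x_1\ne\bar x_2$, then $\nabla\Phi_\varepsilon(x)\to\nabla G(\bar x)$.*
3. *If $d$ is bounded, then along a subsequence $\lim\Phi_\varepsilon(x)>G(\bar x)$, and $\varepsilon\nabla\Phi_\varepsilon(x)\to(p,-p)$ for some $p\neq0$.*

*Proof.* Part 1 follows from (15), since the scalar energy of $U_i^q$ is $c_0\Gamma_i(q)$.

For Part 2, (15) gives $\|u-z\|+|\lambda|=O(\varepsilon)$. Test (14) with $Z=(\partial_kz_1,0)$. Since $\partial_kU_1^{x_1}$ solves the linearized scalar equation, $\|E''(z)Z\|=O(\varepsilon)$. Using (17), Taylor's formula and integration by parts, we find

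$$\begin{aligned}c_0\varepsilon\,(\nabla_{x_1}\Phi_\varepsilon)_k&=-E'(u)Z+O(\varepsilon^2)=-E'(z)Z+O(\varepsilon^2)\\&=\varepsilon\int\Big(\tfrac12(\partial_ka_1)(\varepsilon y)\,z_1^2-\tfrac14(\partial_km_1)(\varepsilon y)\,z_1^4\Big)+O(\varepsilon^2).\end{aligned}$$

By (3), the last integral tends to $c_0\partial_k\Gamma_1(\bar x_1)$. The second component is treated in the same way.

For Part 3, we have $\bar x=(q,q)$. Translate by $P_1$ and pass to a weak limit. This gives a frozen solution $(\bar u,\bar\lambda)$, with matrices $\bar M_i=\lim M_i$. Test its equations with $\nabla\bar u_i$ and add. By translation invariance,

$$\bar M_1\bar\lambda_1+\bar M_2\bar\lambda_2=0.$$

Since $\bar\lambda\neq0$ and the $\bar M_i$ are invertible, (17) gives the assertion about the gradient.

For the energy, put $n_i=\int|\nabla\bar u_i|^2+a_i(q)\bar u_i^2>0$. The constraints in (14) imply $E'(u)u=0$, so

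$$E(u)=\frac14\sum_i\int|\nabla u_i|^2+a_i(\varepsilon y)u_i^2.$$

Hence $\liminf E(u)\ge(n_1+n_2)/4$. Testing the frozen equations with $\bar u_i$ gives

$$n_i+b\int\bar u_1^2\bar u_2^2=m_i(q)\int(\bar u_i^+)^4 .$$

By (4), $n_i\ge4c_0\Gamma_i(q)$. Equality for both indices would require $\bar u_1\bar u_2\equiv0$, with each $\bar u_i$ a nonzero multiple of a translate of $U_i^q$. This is impossible because $W>0$. Thus $(n_1+n_2)/4>c_0G(\bar x)$. ∎

### 4.2. The geometry of $G$

Put $\ell=\Gamma(0)=G(0)$. The hypotheses (a), (b), (c) enter only through the next lemma.

**Lemma 7.** *For all small $r>0$ the following hold.*

- **(G1)** *If $0<|x|\le r$ and $G(x)=\ell$, then $x_1\ne x_2$ and $\nabla G(x)\notin\mathbb Rx$.*
- **(G2)** *If $0$ is a minimum of $\Gamma$, there is $v\ne0$ such that $G(x)\ge\ell$ whenever $|x|\le r$ and $x_2-x_1$ is a positive multiple of $v$.*
- **(G3)** *If $0$ is a maximum of $\Gamma$, there is $\xi\in\mathbb R^6$ with $|\xi|<r$, $\xi_1\ne\xi_2$, and $G(t\xi)>\ell$ for $0<t\le1$.*

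*Proof.* In (G1), $x_1\ne x_2$ because the extremum of $\Gamma$ is strict. Note also that $\nabla G(x)\in\mathbb Rx$ implies $|x\cdot\nabla G(x)|=|x|\,|\nabla G(x)|$.

*Case (a).* Near $0$ we have $|\nabla G|\ge c$ and $G(x)-\ell=x\cdot\nabla G(x)+o(|x|)$. This proves (G1). Let $v=\nabla\Gamma_2(0)=-\nabla\Gamma_1(0)\neq0$. Near $0$ the function $\Gamma_2$ is strictly increasing in the direction $v$, so $G(q,q+tv)>\Gamma(q)$ for small $q$ and small $t>0$. This gives (G2), and also (G3) with $\xi$ a small positive multiple of $(0,v)$.

*Case (b).* Near $0$ we have $|\nabla G(x)|\ge c|x|$ and $G(x)-\ell=\frac12x\cdot\nabla G(x)+o(|x|^2)$. This proves (G1). Choose $v\neq0$ with $Sv=sv$ and $s>0$, and put $\eta=(-A_1^{-1}v,A_2^{-1}v)$. With $H=D^2G(0)$,

$$\eta_2-\eta_1=sv,\qquad H\eta=(-v,v),\qquad\eta\cdot H\eta=s|v|^2>0 .$$

A small multiple of $\eta$ gives (G3).

At a minimum, $A_1+A_2$ is positive definite, so $H$ is positive definite on the diagonal $\{x_1=x_2\}$. The vector $\eta$ is $H$-orthogonal to the diagonal. Hence $H$ is positive definite on their span, which is $\{x:x_2-x_1\in\mathbb Rv\}$. This gives (G2).

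*Case (c).* Here $G>\ell$ on a punctured neighbourhood of $0$, so the assertions are immediate. ∎

### 4.3. The minimax

Lemma 6 applies to arbitrary sequences. It therefore gives $\delta>0$ such that, as $\varepsilon\to0$ and uniformly for $|x|<r_0$,

$$\begin{aligned}\Phi_\varepsilon&\ge G-o(1)&&\text{if }|x_1-x_2|\ge R\varepsilon,\\ \Phi_\varepsilon&=\Gamma(x_1)+o(1)&&\text{if }|x_1-x_2|=\sqrt\varepsilon,\\ \Phi_\varepsilon&\ge G+2\delta&&\text{if }|x_1-x_2|=R\varepsilon .\end{aligned}\tag{18}$$

Fix $r<r_0$ so small that Lemma 7 holds, that $|G-\ell|\le\delta$ for $|x|\le r$, and that $0$ is an extremum of $\Gamma$ on $\overline B(0,r)$. Let

$$X_\varepsilon=\{x\in\mathbb R^6:\ |x|\le r,\ |x_1-x_2|\ge R\varepsilon\}.$$

On its inner boundary $\Sigma_\varepsilon=X_\varepsilon\cap\{|x_1-x_2|=R\varepsilon\}$ we have $\Phi_\varepsilon\ge\ell+\delta$.

**Minimum case.** Set

$$\ell_\varepsilon=\inf_\gamma\ \max\,\Phi_\varepsilon\circ\gamma,$$

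where $\gamma:\mathbb S^2\to X_\varepsilon$ ranges over continuous maps for which $(\gamma_2-\gamma_1)/|\gamma_2-\gamma_1|$ has degree one. The map $\gamma(\omega)=(0,\sqrt\varepsilon\,\omega)$ shows that $\ell_\varepsilon\le\ell+o(1)$. A map of degree one takes the value $v/|v|$, so (G2) and (18) give $\ell_\varepsilon\ge\ell-o(1)$.

**Maximum case.** Set

$$\ell_\varepsilon=\sup_\gamma\ \min\,\Phi_\varepsilon\circ\gamma,$$

where $\gamma$ ranges over paths in $X_\varepsilon$ from $\Sigma_\varepsilon$ to $\xi$. By (G3) and (18), the path along the segment $[0,\xi]$ gives $\ell_\varepsilon\ge\ell-o(1)$. Every path crosses $\{|x_1-x_2|=\sqrt\varepsilon\}$, so (18) gives $\ell_\varepsilon\le\ell+o(1)$. Also $\Phi_\varepsilon(\xi)\to G(\xi)>\ell$.

In both cases $\ell_\varepsilon\to\ell$. Call $x\in X_\varepsilon$ *stationary* if $\nabla\Phi_\varepsilon(x)=0$, or if $|x|=r$ and $\nabla\Phi_\varepsilon(x)\in\mathbb Rx$.

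**For small $\varepsilon$ there is a stationary point at level $\ell_\varepsilon$.** The compact set $K=X_\varepsilon\cap\{\Phi_\varepsilon=\ell_\varepsilon\}$ avoids $\Sigma_\varepsilon$, and avoids $\xi$ in the maximum case. Suppose it contains no stationary point.

A partition of unity then gives a smooth vector field $V$, supported near $K$ and tangent to the sphere $|x|=r$, with $V\cdot\nabla\Phi_\varepsilon\ge0$ everywhere and $V\cdot\nabla\Phi_\varepsilon>0$ on $K$. Its flow preserves $X_\varepsilon$ and the admissible class of maps.

By compactness, for some $\tau>0$ we have $V\cdot\nabla\Phi_\varepsilon\ge\tau$ on $X_\varepsilon\cap\{|\Phi_\varepsilon-\ell_\varepsilon|\le\tau\}$. Take an admissible map within $\tau$ of the optimal value. Flow it for time $-2$ in the minimum case, or $+2$ in the maximum case. The resulting map contradicts the definition of $\ell_\varepsilon$.

**These stationary points satisfy $d\to\infty$ and $x\to0$.** Consider any sequence of them with $\varepsilon\to0$ and $x\to\bar x$.

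Suppose that $d$ is bounded along a subsequence. Then $\bar x=(q,q)$, and Lemma 6(3) gives $\varepsilon\nabla\Phi_\varepsilon(x)\to(p,-p)\ne0$. Stationarity forces $|\bar x|=r$ and $(p,-p)\in\mathbb R(q,q)$, which is impossible. Hence $d\to\infty$.

Lemma 6(1) now gives $G(\bar x)=\ell$. If $\bar x\ne0$, then $\bar x_1\neq\bar x_2$ by (G1). Lemma 6(2) and stationarity then give $\nabla G(\bar x)\in\mathbb R\bar x$, contradicting (G1). Hence $\bar x=0$.

For small $\varepsilon$ the stationary point thus lies in $|x|<r$, so it is a critical point of $\Phi_\varepsilon$. By (17), $\lambda=0$, and $u$ gives a positive solution of (1). Finally, $x\to0$, $d\to\infty$ and (15) yield (2). ∎
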